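\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\SN}{\mathbb N}
\newcommand{\SL}{\mathbb L}
\newcommand{\e}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Democracy and the Chebyshev greedy algorithm]{Democracy Functions and the Chebyshev Greedy Algorithm in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate, in terms of democracy functions, the number of steps which the Weak Chebyshev Greedy Algorithm needs to match the best $N$-term error in $L^p$. For $1<p\le2$ we obtain the exact order for every unconditional basis, and deduce that $O(N)$ steps suffice if and only if the basis is democratic. For $p>2$ democracy is necessary, and it is sufficient up to a logarithmic factor. We answer two questions of Temlyakov: the multivariate Haar system is not almost greedy for this algorithm when $p\neq2$, and the best exponent valid for all Schauder bases of $L^p$ is $\max\{2,p'\}$.
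\end{abstract}

\subjclass[2020]{41A65, 41A46, 46B15, 42C40.}
\keywords{Chebyshev greedy algorithm, Lebesgue type inequalities, democracy functions, unconditional bases, multivariate Haar system.}

\maketitle

\section{Introduction}\label{secIntro}

Let $\cB=\{e_k\}_{k=1}^\infty$ be a normalized basis of the real space $L^p=L^p[0,1]$, $1<p<\infty$. A basic problem in greedy approximation is to decide how many steps an algorithm needs before it competes with the {\bf best $N$-term error} $\sigma_N(f)$. We study it for the {\bf Weak Chebyshev Greedy Algorithm} (WCGA) of Temlyakov \cite{T01}, with a fixed weakness parameter $t\in(0,1]$; definitions are given in section \ref{subWCGA}. If $f_M$ is the residual after $M$ steps and $\la>1$, we write $\phi(N)=\phi(N;\cB,t,\la)$ for the least $M$ such that the {\bf Lebesgue type inequality}
\[
\|f_M\|_p\le\la\,\sigma_N(f)
\]
holds for all $f\in L^p$ and all runs of the algorithm. The basis is called {\bf almost greedy for the WCGA} if $\phi(N)\lesssim N$ for some $\la$.

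For unconditional bases of $L^2$ this is always the case, by Zhang's theorem on orthogonal matching pursuit \cite{Z} and its extension in \cite{T14}. For other values of $p$ the general estimate reads as follows, with $p'=p/(p-1)$.

\begin{theorem}\label{thT}{\rm(\cite[Example 3]{T14}).}
Let $\cB$ be an unconditional basis of $L^p$ and let $\la$ be large enough. Then $\phi(N)\lesssim N^{p'/2}$ if $p\le2$, and $\phi(N)\lesssim N^{2/p'}$ if $p\ge2$.
\end{theorem}

More is known for democratic bases, and for the tensor product Haar system $\cH^d_p$ in $L^p([0,1]^d)$. Throughout the paper we put
\[
\gamma_p=p'\,\Big|\frac12-\frac1p\Big|\qquad\mbox{and}\qquad L(N)=\log(N+2).
\]

\begin{theorem}\label{thD}{\rm(\cite{DGHKT}).}
Let $1<p\le2$ and let $\la$ be large enough. Every unconditional and democratic basis of $L^p$ satisfies $\phi(N)\lesssim N$. If $L^p([0,1]^d)$ is renormed with the Haar square function, then $\cH^d_p$ satisfies $\phi(N)\approx N\,L(N)^{(d-1)\gamma_p}$.
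\end{theorem}

Further sharp examples appear in \cite{G}. The WCGA changes when the norm is replaced by an equivalent one, so the lower bound in Theorem \ref{thD} does not transfer to the usual $L^p$ norm. For $p>2$ the bound given in \cite{DGHKT} is still $N^{2/p'}$, even for democratic bases. The following three problems are posed by Temlyakov in \cite[p.~448]{T18}, and again in \cite[\S16.3]{T25}.

\begin{enumerate}
\item[(P1)] Characterize the bases of $L^p$ which are almost greedy for the WCGA.
\item[(P2)] Is $\cH^d_p$, $d\ge2$, almost greedy for the WCGA?
\item[(P3)] Find the best bound for $\phi$ which holds for every Schauder basis of $L^p$.
\end{enumerate}

In this article we solve (P2) and (P3), and also (P1) for unconditional bases when $p\le2$. We follow the idea of Garrig\'os, Hern\'andez and de Natividade \cite{GHN}, who showed that the optimal Jackson and Bernstein inequalities for an unconditional basis can be read off from its {\bf democracy functions}. Writing $1_A=\sum_{k\in A}e_k$ and $1^*_A=\sum_{k\in A}e_k^*$, where $\{e_k^*\}$ is the dual basis, we shall use
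\[
h_r(N)=\sup_{|A|\le N}\|1_A\|_p,\qquad h_\ell(N)=\inf_{|A|=N}\|1_A\|_p,\qquad h_r^*(N)=\sup_{|A|\le N}\|1^*_A\|_{p'}.
\]
The basis is democratic when $h_r\approx h_\ell$. We let $i(h_r)$ be the lower dilation index of $h_r$, that is, the supremum of the $a\ge0$ for which $h_r(jn)\gtrsim j^ah_r(n)$, $j,n\in\SN$. Finally, we set
\[
\Psi(x)=\max\{M\in\SN\,:\,M\le x\,h_r(M)\},\qquad x\ge1.
\]

\begin{theorem}\label{thMain}
Let $\cB$ be a normalized unconditional basis of $L^p$, and let $t\in(0,1]$ and $\la>1$.

\smallskip\noindent{\rm(a)} If $1<p\le2$, then $\phi(N)\approx h_r^*(N)^{p'}$.

\smallskip\noindent{\rm(b)} If $2<p<\infty$, then $\phi(N)\lesssim\Psi\big(N^{1/p'}L(N)^{1-2/p}\big)$. Moreover, $\phi(N)\gtrsim\Psi(N^{1/p'})$ when $i(h_r)>0$, and $\phi(N)\approx\Psi(N^{1/p'})$ when $i(h_r)>1/p$.

\smallskip\noindent{\rm(c)} If $\phi(N)\lesssim N$, then $\cB$ is democratic. Conversely, if $\cB$ is democratic, then $\phi(N)\lesssim N$ for $p\le2$, and $\phi(N)\lesssim N\,L(N)^{2\gamma_p}$ for $p>2$.
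\end{theorem}

By Lemma \ref{lemDem} below, the equivalences in (a) and (b) are both instances of the formula $\phi(N)\approx\Psi(h_r^*(N))$. Since the unconditional democratic bases are the greedy bases for thresholding \cite{KT}, part (c) says that \emph{for $p\le2$ an unconditional basis of $L^p$ is almost greedy for the WCGA exactly when it is greedy for thresholding}. The upper bound in (a) was known when $h_r^*$ is sufficiently regular \cite{T14,DGHKT,G}. The main new points are the lower bounds, and the upper bounds in (b). They give the following answer to (P2).

\begin{corollary}\label{corHaar}
Let $d\ge2$. For $\cH^d_p$, with the usual norm of $L^p([0,1]^d)$,
\begin{align*}
\phi(N)&\approx N\,L(N)^{(d-1)\gamma_p}&&\mbox{if }1<p\le2,\\
N\,L(N)^{(d-1)\gamma_p}\lesssim\phi(N)&\lesssim N\,L(N)^{(d+1)\gamma_p}&&\mbox{if }2<p<\infty.
\end{align*}
Hence $\cH^d_p$ is almost greedy for the WCGA if and only if $p=2$.
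\end{corollary}

The lower bounds use two-part test functions modelled on \cite[Proposition 7.1]{GHN}. One part is a sparse signal, extremal for $h_r^*$. The other is a small perturbation, extremal for $h_r$, on which the algorithm wastes its steps. In contrast with thresholding, the two parts interact through the Chebyshev projections, and most of the work goes into controlling this interaction for an arbitrary basis.

Section \ref{secSetting} fixes the notation, and section \ref{secUpper} contains the upper bounds. The lower bounds are proved in section \ref{secLeft} for $p\le2$ and in section \ref{secRight} for $p>2$. In section \ref{secExamples} we deduce Corollary \ref{corHaar} and show that Theorem \ref{thT} is sharp. The last section solves (P3).

\section{General Setting}\label{secSetting}

The constants in $\lesssim$ and $\approx$ may depend on $p$, $\cB$, $t$ and $\la$. We write $\|f\|=\|f\|_p$ and $\ip gf=\int gf$. Everything applies equally to $L^p([0,1]^d)$, which is isometric to $L^p$.

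\subsection{Bases}

Until section \ref{secSchauder} the basis is normalized and unconditional. We fix $K\ge1$ such that
\[
\Big\|\sum\theta_kc_ke_k\Big\|\le K\Big\|\sum c_ke_k\Big\|\qquad\mbox{whenever }|\theta_k|\le1.
\]
The dual basis satisfies the same inequality in $L^{p'}$. We denote by $P_A$ the coordinate projection onto $A\subset\SN$. Khintchine's inequality gives
\begin{equation}\label{sq}
\Big\|\sum c_ke_k\Big\|\approx\Big\|\Big(\sum c_k^2e_k^2\Big)^{1/2}\Big\|.
\end{equation}
Therefore, for pairwise disjoint finite sets $A_i$ with union $A$,
\begin{equation}\label{est}
\Big(\sum_i\|1_{A_i}\|^{p\vee2}\Big)^{1/(p\vee2)}\lesssim\|1_A\|\lesssim\Big(\sum_i\|1_{A_i}\|^{p\wedge2}\Big)^{1/(p\wedge2)},
\end{equation}
and likewise for $1^*_A$, with $p'$ in place of $p$.

Since $L^p$ is reflexive, $e_k\to0$ weakly. We shall use this as follows. Given $\varrho>0$, let $V_l$ be the closed ball of radius $\varrho$ in ${\rm span}\{e_1,\dots,e_l\}$. If $T:L^p\to L^{p'}$ is continuous and $\eta>0$, then $T(V_l)$ is compact, so there is $l^+>l$ with
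\begin{equation}\label{plus}
|\ip{Tg}{e_k}|\le\eta,\qquad\forall\;g\in V_l,\ k>l^+.
\end{equation}

The next fact goes back to Kadec and Pe\l czy\'nski \cite{KP}.

\begin{lemma}\label{lemKP}
There is an infinite set $\SL\subset\SN$ such that $\{e_k\}_{k\in\SL}$ is equivalent to the canonical basis of $\ell^p$. If $p>2$, we can also have $e_k\to0$ in measure along $\SL$.
\end{lemma}

\begin{proof}
Let $p>2$. If $\inf_k\|e_k\|_2>0$, then \eqref{sq} shows that $\cB$ is equivalent to the basis of $\ell^2$, which is impossible. So a subsequence tends to $0$ in measure. A further subsequence is a small perturbation of a disjointly supported one, and is thus equivalent to the basis of $\ell^p$. For $p<2$ apply this to the dual basis and use that $P_\SL$ is bounded. For $p=2$ take $\SL=\SN$.
\end{proof}

\subsection{Democracy Functions}

\begin{lemma}\label{lemDem}
{\rm(a)} If $p\le2$, then $h_r(N)\approx N^{1/p}$, and $\cB$ is democratic if and only if $h_r^*(N)\lesssim N^{1/p'}$.

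\noindent{\rm(b)} If $p\ge2$, then $h_\ell(N)\approx N^{1/p}$ and $h_r^*(N)\approx N^{1/p'}$.

\noindent{\rm(c)} $\Psi$ is finite and non-decreasing, and $\Psi(2x)\lesssim\Psi(x)$.
\end{lemma}

\begin{proof}
The equivalences in (a) and (b) follow from \eqref{est}, Lemma \ref{lemKP} and the inequality $N\le h_\ell(N)h_r^*(N)$. This inequality also gives the ``if'' part in (a). For the converse, the $k$-th largest coefficient of $f$ is at most $K\|f\|/h_\ell(k)$, as in \cite[Theorem 4.2]{GHN}. Hence $h_r^*(N)\le K\sum_{k\le N}1/h_\ell(k)$.

By \eqref{est} we have $h_r(jn)\lesssim j^{1/(p\wedge2)}h_r(n)$, so $\Psi$ is finite. If $j\le M\le2x\,h_r(M)$, then $M'=\lceil M/j\rceil$ satisfies $M'\lesssim j^{1/(p\wedge2)-1}x\,h_r(M')$. For a fixed large $j$ this gives $M'\le\Psi(x)$, and (c) follows.
\end{proof}

\subsection{The Chebyshev Greedy Algorithm}\label{subWCGA}

As usual, $\sigma_N(f)$ is the distance from $f$ to the set of linear combinations of at most $N$ elements of $\cB$. Let $Ja=|a|^{p-1}{\rm sign}\,a$. The norming functional of $f\ne0$ is $Jf/\|f\|^{p-1}$. Starting with $f_0=f$ and $G_0=0$, the WCGA chooses at step $m+1$ any index $k_{m+1}$ such that
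\begin{equation}\label{pick}
|\ip{Jf_m}{e_{k_{m+1}}}|\ge t\,\sup_k|\ip{Jf_m}{e_k}|.
\end{equation}
It then takes the best approximation $G_{m+1}$ to $f$ from the span of $\{e_k:k\in\La_{m+1}\}$, where $\La_m=\{k_1,\dots,k_m\}$, and puts $f_{m+1}=f-G_{m+1}$. If some residual vanishes, so do the later ones. The norms $\|f_m\|$ do not increase, $\|G_m\|\le2\|f\|$, and
\begin{equation}\label{orth}
\ip{Jf_m}{e_k}=0,\qquad\forall\;k\in\La_m.
\end{equation}
In particular, the indices $k_m$ are distinct while the residual is not zero.

We shall need the elementary equivalences, valid for real $a$ and $b$,
\begin{align}
|Ja-Jb|&\approx(|a|+|b|)^{p-2}|a-b|,\label{J1}\\
|a|^p-|b|^p-p\,(a-b)\,Jb&\approx(|a|+|b|)^{p-2}|a-b|^2.\label{J2}
\end{align}
Put $E_m=\|f_m\|^p$. By \eqref{orth} and \eqref{J2},
\begin{equation}\label{pyth}
E_m-E_{m'}\approx\int(|f_m|+|f_{m'}|)^{p-2}|f_m-f_{m'}|^2,\qquad m<m'.
\end{equation}

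\section{Democracy and Lebesgue Type Inequalities}\label{secUpper}

We first bound the number of consecutive steps in which the left side of \eqref{pick} can stay large. For $p>2$ this is done with the chaining argument of Rademacher and Menshov.

\begin{lemma}\label{lemPhase}
Suppose that $\|f_{m_0}\|\le1$ and $|\ip{Jf_m}{e_{k_{m+1}}}|\ge\dt>0$ for $m_0\le m<m_0+n$. Let $B=\La_{m_0+n}\setminus\La_{m_0}$. Then

\smallskip\noindent{\rm(a)} $n\dt\lesssim n^{1/p}$, if $p\le2$;

\noindent{\rm(b)} $n\dt\lesssim L(n)^{1-2/p}\,\|1_B\|$, if $p>2$;

\noindent{\rm(c)} $n\dt\lesssim h_r(n)$, if $p>2$ and $i(h_r)>1/p$.
\end{lemma}

\begin{proof}
We shift the indices so that $m_0=0$. By \eqref{orth},
\begin{equation}\label{jump}
\dt\le|\ip{Jf_m-Jf_{m+1}}{e_{k_{m+1}}}|,\qquad0\le m<n.
\end{equation}
If $p\le2$, then \eqref{J1} gives $|Ja-Jb|^{p'}\lesssim(|a|+|b|)^{p-2}|a-b|^2$. So $\dt^{p'}\lesssim E_m-E_{m+1}$ by \eqref{pyth}, and summing in $m$ proves (a).

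Let $p>2$. Put $v_m=e_{k_m}^2+e_{k_{m+1}}^2$ for $0\le m\le n$, omitting the first term when $m=0$ and the second when $m=n$. We sum \eqref{jump} in $m$ and use \eqref{J1}, the Cauchy--Schwarz inequality and \eqref{pyth}. This gives
\begin{equation}\label{Z}
n\dt\lesssim Z^{1/2},\qquad\mbox{where}\quad Z=\sum_{m=0}^n\int|f_m|^{p-2}v_m.
\end{equation}
Let $r$ be the least integer with $n<2^r$. For $0\le j\le r$ let $[m]_j$ be the largest multiple of $2^{r-j}$ not exceeding $m$, so that $[m]_0=0$ and $[m]_r=m$. For fixed $j\ge1$, the interval $\big[[m]_{j-1},[m]_j\big]$ depends only on the dyadic block of length $2^{r-j}$ which contains $m$. The intervals which come from different blocks do not overlap.

(b) Let $u_m=|f_m|^{p/2}$. By \eqref{pyth} we have $\|u_m-u_{m'}\|_2^2\lesssim E_m-E_{m'}$ for $m<m'$. Bounding a maximum by an $\ell^2$ sum over the blocks, we obtain
\[
\Big\|\max_{m\le n}\big|u_{[m]_j}-u_{[m]_{j-1}}\big|\Big\|_2^2\lesssim E_0\le1,\qquad1\le j\le r.
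\]
Thus $U=\max_{m\le n}|f_m|$ satisfies $\|U\|^{p/2}\lesssim r+1\lesssim L(n)$. By H\"older's inequality and \eqref{sq},
\[
Z\le2\int U^{p-2}\sum_{k\in B}e_k^2\lesssim\|U\|^{p-2}\|1_B\|^2\lesssim L(n)^{2-4/p}\|1_B\|^2 .
\]

(c) Fix $a$ with $1/p<a<i(h_r)$, and $\e>0$ with $\e(p-2)<2(a-1/p)$. Write $f_m=\sum_{j=0}^rd_{j,m}$, where $d_{0,m}=f_0$ and $d_{j,m}=f_{[m]_j}-f_{[m]_{j-1}}$. Then
\[
|f_m|^{p-2}\lesssim\sum_{j=0}^r2^{j\e(p-2)}|d_{j,m}|^{p-2}.
\]
For fixed $j$ there are at most $2^j$ blocks $Q$, and $d_{j,m}=d_Q$ is the same for all $m\in Q$. Since $\|f_m-f_{m'}\|^p\lesssim E_m-E_{m'}$ by \eqref{pyth}, we have $\sum_Q\|d_Q\|^p\lesssim1$. H\"older's inequality and \eqref{sq} now give
\begin{align*}
\sum_m\int|d_{j,m}|^{p-2}v_m&\lesssim h_r(2^{r-j})^2\sum_Q\|d_Q\|^{p-2}\\
&\lesssim2^{2j/p}h_r(2^{r-j})^2\lesssim2^{-2j(a-1/p)}h_r(n)^2.
\end{align*}
Summing in $j$ we get $Z\lesssim h_r(n)^2$.
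\end{proof}

The next proof starts from the level estimate in \cite{Z,T14}. Instead of fixing in advance the groups of coefficients to be recovered, we use those which the algorithm actually recovers. For this reason no regularity of $h_r^*$ is required.

\begin{theorem}\label{thUpper}
Suppose that $M\ge1$ and $\|f_M\|>\la\,\sigma_N(f)$. Then

\smallskip\noindent{\rm(a)} $M\lesssim h_r^*(N)\,M^{1/p}$, if $p\le2$;

\noindent{\rm(b)} $M\lesssim N^{1/p'}h_r(M)\,L(M)^{1-2/p}$, if $p>2$;

\noindent{\rm(c)} $M\lesssim N^{1/p'}h_r(M)$, if $p>2$ and $i(h_r)>1/p$.
\end{theorem}

\begin{proof}
Choose $S=\sum_{k\in T}c_ke_k$ with $|T|\le N$ and $\|f-S\|\le\|f_M\|/\la$. For $m\le M$,
\[
\|P_{T\setminus\La_m}S\|\le K\|S-G_m\|\le2K\|f_m\|.
\]
Given $i\in\mathbb Z$, let $T^i=T\setminus\La_m$, where $m$ is the least index in $[0,M)$ with $\|f_m\|\le2^{-i}$. If there is no such index, let $T^i=\emptyset$. These sets decrease with $i$, and $\|P_{T^i}S\|\le2K2^{-i}$. Put $\theta=1-1/\la$, fix $j\in\SN$ with $2K2^{-j}\le\theta/4$, and define
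\[
A_i=T^i\setminus T^{i+j},\qquad\cM_i=\{0\le m<M\,:\,2^{-i-1}<\|f_m\|\le2^{-i}\}.
\]
Let $m\in\cM_i$ and let $F_m$ be the norming functional of $f_m$. By \eqref{orth},
\[
F_m(P_{T^i}S)=F_m(S)\ge\|f_m\|-\|f-S\|\ge\theta\,2^{-i-1}.
\]
Hence $F_m(P_{A_i}S)\ge\theta\,2^{-i-2}$. On the other hand $\sum_{k\in A_i}|c_k|\le2K^22^{-i}\|1^*_{A_i}\|_{p'}$, so
\[
\sup_k|F_m(e_k)|\gtrsim1/\|1^*_{A_i}\|_{p'},\qquad m\in\cM_i.
\]
The set $\cM_i$ is an interval, say of length $n_i$. We apply Lemma \ref{lemPhase} to $2^if$ on this interval. It gives $n_i\lesssim b_i\|1^*_{A_i}\|_{p'}$, where $b_i$ is the right side of the corresponding inequality in the lemma, and $b_i=0$ if $n_i=0$.

The sets $A_i$ with $i$ in one residue class modulo $j$ are disjoint subsets of $T$. Thus $\sum_i\|1^*_{A_i}\|_{p'}^{p'}\lesssim h_r^*(N)^{p'}$; this follows from the dual form of \eqref{est} if $p\le2$, and from Lemma \ref{lemDem}(b) if $p>2$. By H\"older's inequality,
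\[
M=\sum_in_i\lesssim h_r^*(N)\Big(\sum_ib_i^p\Big)^{1/p}.
\]
In case (a), $\sum b_i^p=M$. In case (b) the sets of indices chosen during the different $\cM_i$ are disjoint, so \eqref{est} gives $\sum b_i^p\lesssim L(M)^{p-2}h_r(M)^p$. In case (c), $h_r(n_i)^p\lesssim(n_i/M)\,h_r(M)^p$, so $\sum b_i^p\lesssim h_r(M)^p$.
\end{proof}

\begin{corollary}\label{corUpper}
All the upper bounds for $\phi$ in Theorem \ref{thMain} hold.
\end{corollary}

\begin{proof}
Theorem \ref{thUpper} applies to every $M$ with $1\le M<\phi(N)$. In case (b) it implies $L(M)\lesssim L(N)$, because $h_r(M)\lesssim M^{1/2}$. It remains to use Lemma \ref{lemDem}, and to note that $\Psi(x)\approx x^{p'}$ when $\cB$ is democratic.
\end{proof}

\section{Left Democracy and Lower Bounds for $p\le2$}\label{secLeft}

Here $1<p\le2$. The map $J$ is not Lipschitz at the origin when $p<2$. Thus a small change of the residual could make the algorithm find one coefficient of the signal, this could uncover the next one, and so on. We prevent this by adding a small, rapidly oscillating function, which the algorithm cannot detect and which smooths $J$. Such averaging is familiar under the name of \emph{dithering}.

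Given $0\le R\in L^p$, define
\[
\bar Jg(x)=\frac12\int_{-1}^1J\big(g(x)+\tau R(x)\big)\,d\tau,\qquad g\in L^p.
\]
Since $0\le J(a+R)-J(a-R)\le2R^{p-1}$, at the points where $R>0$ we have
\begin{equation}\label{Lip}
|\bar Jg_1-\bar Jg_2|\le R^{p-2}|g_1-g_2|.
\end{equation}
We also recall that
\begin{equation}\label{Hol}
\|Jg_1-Jg_2\|_{p'}\le2\|g_1-g_2\|^{p-1},
\end{equation}
and the same estimate follows for $\bar J$.

\begin{lemma}\label{lemDither}
Let $\cC\subset L^p$ be compact and $\eta>0$. There is a measurable function $\xi$ with $|\xi|\le1$ such that
\begin{equation}\label{dith}
\big|\ip{J(g+R\xi)-\bar Jg}{e_k}\big|\le\eta,\qquad\forall\;g\in\cC,\ k\in\SN.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Hol} we may assume that $\cC$ is finite. Let $\xi_\nu(x)=2\{\nu x\}-1$, where $\{\cdot\}$ is the fractional part, and put $v_{g,\nu}=J(g+R\xi_\nu)-\bar Jg$. Then $v_{g,\nu}\to0$ weakly in $L^{p'}$ as $\nu\to\infty$. This is clear when $g$ and $R$ are step functions, and it follows in general from \eqref{Hol}.

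Since $|v_{g,\nu}|\le2(|g|+R)^{p-1}$, we can split $[0,1]$ into intervals $I_1,\dots,I_n$ so that $\|v_{g,\nu}\chi_{I_i}\|_{p'}\le\eta/2$ for all $g\in\cC$, $\nu$ and $i$. Put $a_0=0$, and choose successively $\nu_1,a_1,\nu_2,a_2,\dots$, with $a_i>a_{i-1}$, so that
\[
|\ip{v_{g,\nu_i}\chi_{I_i}}{e_k}|\le\frac\eta{2n},\qquad\forall\;g\in\cC,\ k\notin(a_{i-1},a_i].
\]
The choice of $\nu_i$ takes care of $k\le a_{i-1}$, and that of $a_i$ takes care of $k>a_i$. Each $k$ lies in at most one interval $(a_{i-1},a_i]$, so the function equal to $\xi_{\nu_i}$ on $I_i$ satisfies \eqref{dith}.
\end{proof}

\begin{theorem}\label{thLeft}
Let $1<p\le2$. There is $c>0$ with the following property. If $1\le M\le c\,h_r^*(N)^{p'}$, then for some $f\in L^p$ every run of the WCGA satisfies $\|f_M\|>\la\,\sigma_N(f)$.
\end{theorem}

\begin{proof}
Put $H=h_r^*(N)$ and fix $\e>0$ with $2\e(1+\la)<1/(4K^2)$. In this proof the implicit constants do not depend on $\e$.

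\smallskip\noindent\emph{Step 1: the test function.}
Take a set of at most $N$ indices whose dual indicator sum has norm at least $H/2$. Projecting a norming vector onto it and normalizing, we find
\[
S=\sum_{k\in A}c_ke_k,\qquad|A|\le N,\qquad\|S\|=1,\qquad\sum_{k\in A}|c_k|\ge\frac H{2K},
\]
with $0<|c_k|\le K$ for $k\in A$. Let
\[
\Theta=\Big(\sum_{k\in A}c_k^2e_k^2\Big)^{1/2}\qquad\mbox{and}\qquad R=\e\,\Theta/\|\Theta\|.
\]
By \eqref{sq}, $\|\Theta\|\approx1$.

Let $\eta>0$ be a small number, depending on $M$ and $\e$, to be fixed in Steps 2 and 3. Define $V_l$ and $l^+$ as in \eqref{plus}, with $T=\bar J$ and $\varrho=10K$. We make three choices, in this order.
\begin{enumerate}
\item[(i)] Put $l_0=\max A$ and $l_{j+1}=l_j^+$ for $0\le j<M$.
\item[(ii)] Take $B\subset\SL$ with $|B|=2M$ and $\min B>l_M$, and put $z=\e1_B/\|1_B\|$.
\item[(iii)] Put $l'_0=\max B$ and $l'_{j+1}=(l'_j)^+$ for $0\le j<M$. Take $\xi$ from Lemma \ref{lemDither} with $\cC=V_{l'_M}$.
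\end{enumerate}
Our function is
\[
f=S+z+R\xi.
\]
Clearly $\sigma_N(f)\le2\e$ and $\|f\|\le3$, so $\|G_m\|\le6$. By \eqref{plus} and \eqref{dith},
\begin{equation}\label{far}
|\ip{J(g+R\xi)}{e_k}|\le2\eta,\qquad\mbox{if }l\le l'_M,\ g\in V_l,\ k>l^+.
\end{equation}

\smallskip\noindent\emph{Step 2: the selected values stay large.}
Let $m<M$. The set $\La_m$ misses one of the $M$ intervals $(l_j,l_{j+1}]$. With this $j$ we write $f_m=x+y$, where
\[
x=S-P_{[1,l_j]}G_m+R\xi,\qquad y=z-P_{(l_{j+1},\infty)}G_m.
\]
Both functions have norm $\lesssim1$, and $x-R\xi\in V_{l_j}$. Also, $y$ has at most $3M$ non-zero coefficients, all with index larger than $l_{j+1}$. So $|\ip{Jx}y|\lesssim M\eta$ by \eqref{far}. Since $|B\setminus\La_m|\ge M$ and $B\subset\SL$, we have $\|y\|\ge\|P_{B\setminus\La_m}z\|/K\gtrsim\e$. By \eqref{J1} and H\"older's inequality,
\[
\ip{J(x+y)-Jx}y\gtrsim\int(|x|+|y|)^{p-2}y^2\ge\big(\|x\|+\|y\|\big)^{p-2}\|y\|^2\gtrsim\e^2.
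\]
Therefore, if $\eta$ is small, \eqref{orth} gives $\ip{Jf_m}z=\ip{Jf_m}y\gtrsim\e^2$. The coefficients of $z$ have sum $\approx\e M^{1/p'}$. We conclude from \eqref{pick} that
\begin{equation}\label{level}
|\ip{Jf_m}{e_{k_{m+1}}}|\ge\dt:=c_0\,\e M^{-1/p'},\qquad0\le m<M,
\end{equation}
where $c_0>0$ depends only on $p$, $\cB$ and $t$.

\smallskip\noindent\emph{Step 3: the oscillation is not detected.}
We require also $\eta\le\dt/4$, and claim that $\La_m\subset[1,l'_m]$ for $m\le M$. This is trivial for $m=0$. If it holds for some $m<M$, then
\[
f_m=g_m+R\xi,\qquad\mbox{with}\quad g_m=S+z-G_m\in V_{l'_m}.
\]
Comparing \eqref{far} with \eqref{level} we see that $k_{m+1}\le l'_{m+1}$.

\smallskip\noindent\emph{Step 4: little of the signal is found.}
For $k\in A$ let $W_k=\int_{\{R>0\}}R^{p-2}e_k^2$. Note that $e_k$ vanishes where $R$ does, and that
\[
\sum_{k\in A}c_k^2W_k=\e^{p-2}\|\Theta\|^2.
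\]
Suppose that $m<M$ and $k=k_{m+1}\in A$. Let $e=\pm e_k$, with the sign for which $\ip{Jf_m}e\ge\dt$. For $0\le\tau\le|c_k|$ we have $g_m-\tau e\in\cC$. Using \eqref{dith} twice, and then \eqref{Lip}, we obtain
\[
\ip{J(f_m-\tau e)}e\ge\dt-2\eta-\tau W_k\ge\frac\dt2-\tau W_k.
\]
Since $\|f_{m+1}\|\le\big\|f_m-|c_k|e\big\|$, it follows that
\[
E_m-E_{m+1}\ge p\int_0^{|c_k|}\ip{J(f_m-\tau e)}e\,d\tau\ge\frac p2\big(\dt|c_k|-c_k^2W_k\big).
\]
Adding these inequalities we get $\dt\sum_{k\in A\cap\La_M}|c_k|\lesssim\e^{p-2}$, that is,
\[
\sum_{k\in A\cap\La_M}|c_k|\lesssim\e^{p-3}M^{1/p'}.
\]
If $M\le cH^{p'}$ and $c$ is small, this sum is at most $H/(4K)$. The functional $\sum_{k\in A\setminus\La_M}({\rm sign}\,c_k)\,e_k^*$ has norm at most $KH$ and vanishes at $G_M$. Thus $\|S-G_M\|\ge1/(4K^2)$, and
\[
\|f_M\|\ge\frac1{4K^2}-2\e>2\e\la\ge\la\,\sigma_N(f).\qedhere
\]
\end{proof}

Since always $\phi(N)\ge1$, this proves Theorem \ref{thMain}(a). Together with Lemma \ref{lemDem}(a) it also gives Theorem \ref{thMain}(c) for $p\le2$, which we restate.

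\begin{corollary}{\bf Characterization for \boldmath$p\le2$.}

\noindent An unconditional basis of $L^p$, $1<p\le2$, is almost greedy for the WCGA if and only if it is democratic. In particular this property does not depend on $t$, and is preserved by automorphisms of $L^p$.
\end{corollary}

\section{Right Democracy and Lower Bounds for $p>2$}\label{secRight}

For $p>2$ the order of the construction is reversed. The perturbation is prescribed, and the signal is placed far out in the set $\SL$.

\begin{theorem}\label{thRight}
Let $p>2$. There is $c>0$ with the following property. Suppose that $M,N\ge1$ and that a finite set $B$ satisfies
\begin{equation}\label{hypB}
\|1_B\|\ge2h_r(M)\qquad\mbox{and}\qquad|B|\le c\,N^{1/p'}\|1_B\|.
\end{equation}
Then for some $f\in L^p$ every run of the WCGA satisfies $\|f_M\|>\la\,\sigma_N(f)$.
\end{theorem}

\begin{proof}
Let $z=1_B/\|1_B\|$. If $g$ is supported on a set $\La$ of at most $M$ indices, then $K\|1_B-g\|\ge\|1_{B\setminus\La}\|\ge\|1_B\|-h_r(M)$. Hence $\sigma_M(z)\ge1/(2K)$. Put
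\[
\dt=\frac t2\,(2K)^{-p}\,\frac{\|1_B\|}{|B|}\qquad\mbox{and}\qquad\mu=\frac{2K\la}{h_\ell(N)}.
\]
By Lemma \ref{lemDem}(b), $\mu^{p-1}\approx N^{-1/p'}$, so $\mu^{p-1}\le\dt/4$ if $c$ is small. Let $\varrho=3+2\mu h_r(N)$, and fix $\eta>0$ with $\eta<\dt/4$ and $\eta(1+\varrho)\le(2K)^{-p}/2$. Define $V_l$ and $l^+$ as in \eqref{plus}, with $T=J$. Put $l_0=\max B$ and $l_{j+1}=l_j^+$ for $0\le j<M$.

Along $\SL$ the functions $e_k$ tend to $0$ in measure. Thus $Je_k\to0$ weakly in $L^{p'}$. Moreover, uniformly for $g$ in a compact subset of $L^p$,
\[
\|J(g+\mu e_k)-Jg-\mu^{p-1}Je_k\|_{p'}\to0.
\]
Indeed, $|J(a+b)-Ja-Jb|\lesssim|a|^{p-2}|b|+|a||b|^{p-2}$, and for $0<\beta<p$ the functions $|e_k|^\beta$ tend weakly to $0$ in $L^{p/\beta}$. This gives the limit for each $g$, and uniformity follows because $J$ is uniformly continuous on bounded sets.

Choosing its elements one after another, we can therefore find $A\subset\SL$, with $|A|=N$ and $\min A>l_M$, such that $w=\mu^{p-1}\sum_{k\in A}Je_k$ satisfies
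\begin{gather}
\|J(g+\mu1_A)-Jg-w\|_{p'}\le\eta,\qquad|\ip wg|\le\eta,\qquad\forall\;g\in V_{l_M},\label{w1}\\
|\ip w{e_l}|\le2\mu^{p-1},\qquad\forall\;l\in\SN.\label{w2}
\end{gather}
For \eqref{w2} we arrange, as in Lemma \ref{lemDither}, that for each $l$ we have $|\ip{Je_k}{e_l}|\le1/N$ for all but at most one $k\in A$.

Let $f=z+\mu1_A$, so that $\sigma_N(f)\le1$. We show by induction that $\La_m\subset[1,l_m]$ for $m\le M$. If this holds for some $m<M$, then $g=z-G_m\in V_{l_m}$ and $f_m=g+\mu1_A$. By \eqref{orth} and \eqref{w1},
\[
\ip{Jf_m}z=\ip{Jf_m}g\ge\|g\|^p-\eta(1+\varrho)\ge\tfrac12(2K)^{-p}.
\]
Hence $|\ip{Jf_m}{e_{k_{m+1}}}|\ge\dt$. For $k>l_{m+1}$, on the other hand, \eqref{plus}, \eqref{w1} and \eqref{w2} give
\[
|\ip{Jf_m}{e_k}|\le2\eta+2\mu^{p-1}<\dt.
\]
So $k_{m+1}\le l_{m+1}$, which completes the induction. In particular $\La_M$ misses $A$, and $\|f_M\|\ge\mu\|1_A\|/K\ge2\la$.
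\end{proof}

\begin{corollary}\label{corRight}
Let $p>2$.

\noindent{\rm(a)} If $i(h_r)>0$, then $\phi(N)\gtrsim\Psi(N^{1/p'})$.

\noindent{\rm(b)} If $\phi(N)\lesssim N$, then $\cB$ is democratic.
\end{corollary}

\begin{proof}
(a) Fix $\kappa\in\SN$ such that $h_r(\kappa M)\ge4h_r(M)$ for all $M$. For each $M$ there is then a set $B$ with $|B|\le\kappa M$ and $\|1_B\|\ge2h_r(M)$. It satisfies \eqref{hypB} when $M\le(c/\kappa)N^{1/p'}h_r(M)$. So $\phi(N)>\Psi\big((c/\kappa)N^{1/p'}\big)$ for large $N$, and we finish with Lemma \ref{lemDem}(c).

(b) We use an iteration similar to the one by which \cite[Theorem 3.6]{GHN} recovers $h_r$ from a Jackson inequality. Suppose that $\phi(N)\le DN$, with $D\in\SN$, and fix an integer $\kappa\ge2^p$. For $n\ge\kappa D$ put $M=\lfloor n/\kappa\rfloor$ and $N=\lfloor M/D\rfloor$. Then $N\approx n$ and $\phi(N)\le M$. So no set $B$ satisfies \eqref{hypB}. Applying this to the sets with $|B|\le n$ we get
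\[
h_r(n)\le\max\big\{2h_r(\lfloor n/\kappa\rfloor),\,Cn^{1/p}\big\}.
\]
As $2\kappa^{-1/p}\le1$, induction gives $h_r(n)\lesssim n^{1/p}\approx h_\ell(n)$.
\end{proof}

The proof of Theorem \ref{thMain} is now complete.

\begin{remark}
For $p>2$ we fall short of a full characterization. We do not prove that every democratic unconditional basis has $\phi(N)\lesssim N$, nor that the factor $L(N)^{2\gamma_p}$ is ever needed. This factor comes only from the maximal estimate in Lemma \ref{lemPhase}(b). It is also the reason for the gap in the second line of Corollary \ref{corHaar}. Problem (P1) for conditional bases is not treated here.
\end{remark}

\section{Examples and Applications}\label{secExamples}

\begin{example}{\bf The multivariate Haar system.}
The system $\cH^d_p$ is an unconditional basis of $L^p([0,1]^d)$, and its dual basis is $\cH^d_{p'}$. For $2\le q<\infty$ it is known that
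\[
h_r(N;\cH^d_q)\approx N^{1/q}L(N)^{(d-1)(\frac12-\frac1q)};
\]
see \cite{T98,W} and \cite[Example 5.5]{GHN}. If $p\le2$, we use this with $q=p'$. Theorem \ref{thMain}(a) gives
\[
\phi(N)\approx h_r(N;\cH^d_{p'})^{p'}\approx N\,L(N)^{(d-1)\gamma_p}.
\]
If $p>2$, then $i(h_r)=1/p>0$ and $\Psi(x)\approx x^{p'}L(x)^{(d-1)\gamma_p}$. Since $p'(1-2/p)=2\gamma_p$, Theorem \ref{thMain}(b) gives the two remaining bounds of Corollary \ref{corHaar}.
\end{example}

\begin{example}\label{exl2}{\bf Bases with a Hilbertian subsequence.}
The space $L^p$ is isomorphic to $L^p\oplus\ell^2$. Hence it has a normalized unconditional basis with a subsequence equivalent to the basis of $\ell^2$. For any such basis, \eqref{est} shows that $h_r^*(N)\approx N^{1/2}$ if $p\le2$, and $h_r(N)\approx N^{1/2}$ if $p>2$. By Theorem \ref{thMain},
\[
\phi(N)\approx N^{p'/2}\quad(p\le2),\qquad\qquad\phi(N)\approx N^{2/p'}\quad(p>2).
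\]
So both estimates in Theorem \ref{thT} are best possible in the class of unconditional bases of $L^p$.
\end{example}

\section{Counterexamples for Schauder Bases}\label{secSchauder}

We finally drop unconditionality and turn to (P3). Let $s=\max\{2,p'\}$. The bound in \cite[Examples 5 and 5q]{T14} is $\phi(N)\lesssim N^s\log N$. We show that the power $s$ cannot be lowered, although no single basis attains it.

\begin{theorem}\label{thSchauder}
Let $1<p<\infty$ and $t\in(0,1]$.

\noindent{\rm(a)} For every normalized Schauder basis of $L^p$ there is $\e>0$ such that $\phi(N)\lesssim N^{s-\e}$ for all large $\la$.

\noindent{\rm(b)} For every $\e>0$ there is a normalized Schauder basis of $L^p$ such that $\phi(N)\gtrsim N^{s-\e}$ for all $\la>1$.
\end{theorem}

Thus a function $\vartheta$ satisfies $\phi\lesssim\vartheta$ for all Schauder bases of $L^p$ if and only if $\vartheta(N)\gtrsim N^{s-\e}$ for every $\e>0$.

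\begin{proof}
Part (a) combines two known results. By the theorem of Gurarii and James \cite{J}, a normalized Schauder basis of a superreflexive space satisfies $(\sum|e_k^*(f)|^q)^{1/q}\lesssim\|f\|$ for some $q<\infty$. So there is $r\in[1/s,1)$ with
\[
\sum_{k\in A}|e_k^*(f)|\lesssim|A|^r\|f\|,\qquad\forall\;\mbox{finite }A\subset\SN.
\]
By \cite[Theorem 2.7]{T14}, this implies $\phi(N)\lesssim N^{rs}L(N)$ for all $\la$ larger than an absolute constant.

(b) We work in $L^p[-\pi,\pi]\oplus_pL^p[0,1]$, which is isometric to $L^p$. Fix $0<\beta<1/p'$ with $\beta s\le\e$, and let $b=1/p'-\beta$. Then $|x|^{bp}$ is a Muckenhoupt $A_p$ weight. By \cite{HMW}, the functions
\[
|x|^b,\quad|x|^b\cos x,\quad|x|^b\sin x,\quad|x|^b\cos2x,\ \dots
\]
form a Schauder basis of $L^p[-\pi,\pi]$, as in Babenko's classical example. Their norms are $\approx1$; let $\cB_1$ be the normalized system. Let $\cB_2$ be a normalized unconditional basis of $L^p[0,1]$ with a subsequence equivalent to the basis of $\ell^{p\wedge2}$ (Lemma \ref{lemKP} and Example \ref{exl2}). Alternating the elements of $\cB_1$ and $\cB_2$ we obtain a Schauder basis $\cB$.

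Fix an integer $r\ge p'/2$. For $N\ge r$ let $\nu=\lfloor N/r\rfloor$ and
\[
D(x)=\Big(\frac{\sin(\nu x/2)}{\nu\sin(x/2)}\Big)^{2r},\qquad S=\frac{|x|^bD}{\big\||x|^bD\big\|}.
\]
Then $S$ is a combination of at most $N$ elements of $\cB_1$. We have $D\lesssim\min\{1,(\nu|x|)^{-2r}\}$, and $D\gtrsim1$ for $|x|\le1/\nu$. Since $1+bp=p(1-\beta)<2r(p-1)$, it follows that
\[
\int|x|^{bp}D^{p-1}\approx\int|x|^{bp}D^p\approx N^{-p(1-\beta)}.
\]
Consequently
\begin{equation}\label{low}
|\ip{JS}e|\lesssim N^{-(1-\beta)},\qquad\forall\;e\in\cB_1.
\end{equation}
Let $B$ consist of $2M$ indices from the chosen subsequence of $\cB_2$, and put $z=1_B/\|1_B\|$. The coefficients of $z$ have sum $\approx M^{1/s}$, and $\sigma_M(z)\gtrsim1$ with respect to $\cB_2$.

Take $f=2\la S+z$. Suppose that $m<M$ and that only elements of $\cB_2$ have been chosen in the first $m$ steps. Then $f_m$ is the sum of the disjointly supported functions $2\la S$ and $z-G_m$. By \eqref{orth},
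\[
\ip{Jf_m}z=\|z-G_m\|^p\gtrsim1,\qquad\mbox{so}\qquad\sup_{e\in\cB_2}|\ip{Jf_m}e|\gtrsim M^{-1/s}.
\]
If $M\le cN^{(1-\beta)s}$ with $c$ small, then \eqref{low} and \eqref{pick} force the next element to lie in $\cB_2$ as well. Hence $\|f_M\|\ge2\la$, while $\sigma_N(f)\le1$. This shows that $\phi(N)\gtrsim N^{(1-\beta)s}\ge N^{s-\e}$.
\end{proof}

\end{document}
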